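\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newenvironment{pf}{\par\noindent{\sc Proof.}\ }{\qed\par\medskip}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Lsl}{\mathfrak{sl}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\fp}{\mathsf{h}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
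\newcommand{\M}{\mathcal{M}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\IV}{\mathbb{V}}
\newcommand{\qS}{\mathbb{S}}
\newcommand{\qL}{\mathbb{L}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\aand}{\qquad\text{and}\qquad}

\begin{document}

\title[Trigonometric Casimir connection and Hecke algebras]
{Hecke algebras and the monodromy of the trigonometric Casimir connection for $\Lsl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gautam and Toledano Laredo that
quantum Weyl group operators describe the monodromy of the trigonometric
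Casimir connections of $\Lsl_2$ and $\gl_2$ on tensor products of
evaluation modules. Every solution of the Casimir connection is obtained
by restricting to a diagonal a solution of the trigonometric KZ equations
in the vector representation. The monodromy of these equations is read off
from a basis of asymptotic solutions, and Schur--Weyl duality turns it into
the quantum Weyl group action. The argument gives an explicit equivalence.
It needs no quantisation of Lie bialgebras, no Kohno--Drinfeld theorem and
no completion of the quantum loop algebra.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $G$ be $SL_2$ or $GL_2$, and $\g$ its Lie algebra. A
finite--dimensional module over the Yangian $Y_\fp\g$ determines a flat
connection on the regular part of the maximal torus of $G$, the
trigonometric Casimir connection \cite{TL2}. Its monodromy is a
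representation of the affine braid group $B_G$. This group also acts on
finite--dimensional modules over the quantum loop algebra $U_\hbar(L\g)$,
by quantum Weyl group operators. Toledano Laredo conjectured, for any
simple Lie algebra, that the two constructions agree \cite{TL2}. For
tensor products of evaluation modules of $\Lsl_2$ and $\gl_2$, this was
proved by Gautam and Toledano Laredo \cite{GTL}.

\subsection{}\label{ss:main}

The purpose of this paper is to give an elementary proof of their theorem.
Let $\fp$ be a formal variable, let $z_1,\ldots,z_k$ be arbitrary complex
numbers, and set
\[\hbar=4\pi\imath\fp\qquad\qquad q=e^{\hbar/2}\qquad\qquad
\zeta_a=e^{-\hbar z_a}\]
Let $V_1,\ldots,V_k$ be finite--dimensional $\Lsl_2$--modules or, if
$\g=\gl_2$, symmetric powers of $\C^2$. Let $\V_1,\ldots,\V_k$ be their
quantum deformations. Denote by $V$ the tensor product of the $V_a$,
regarded as evaluation modules of $Y_\fp\g$ at the points $\fp z_a$ (with
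a shift for $\gl_2$, see \ref{ss:gl}). Denote by $\V$ the
$U_\hbar(L\g)$--module $\V_1(\zeta_1)\otimes\cdots\otimes\V_k(\zeta_k)$.

\begin{thm}[{\cite[\S 1.2 and \S 12]{GTL}}]
For $G=SL_2$ and $G=GL_2$, the representation of $B_G$ on $V[[\fp]]$ given
by the monodromy of the trigonometric Casimir connection is equivalent,
over $\C[[\hbar]]$, to the one on $\V$ given by the quantum Weyl group
operators.
\end{thm}

\subsection{}

The proof in \cite{GTL} identifies the Casimir connection with the
trigonometric KZ connection of $\gl_k$ on two points, with values in
symmetric powers of $\C^k$. The monodromy of the latter is supplied by a
theorem of Etingof--Geer--Schiffmann \cite{EG}, which depends on
Etingof--Kazhdan quantisation, its Kohno--Drinfeld theorem, and its
comparison with the Drinfeld--Jimbo quantum group. The answer is then
translated by means of quantum Howe duality \cite{TL1}, and of lattice
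operators constructed in a completion of $U_\hbar(L\gl_2)$.

\subsection{}

We keep the idea of passing to a KZ connection, but split the two points
into $N$ points, each carrying the vector representation $\C^k$. The proof
then has three steps.
\begin{enumerate}
\item The KZ equations on $N$ points have a basis of asymptotic solutions
indexed by words in $1,\ldots,k$. Up to scalars, an elementary braid sorts
two adjacent letters of a word, and the rotation of the affine Dynkin
diagram rotates the word. Together with the Hecke relation, this determines
the monodromy.
\item A solution of the Casimir connection extends to a symmetric solution
of the KZ equations near the diagonal
$u_1=\cdots=u_m$, $u_{m+1}=\cdots=u_N$. Each braid is thereby replaced by
its cabling.
\item Under Schur--Weyl duality, the cabled half--twist is the quantum Weyl
group element, because the two have proportional values on a single tensor.
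\end{enumerate}
The first two steps only involve integrating closed forms on convex sets.

We take definitions from \cite{GTL}, but none of its results. For $\Lsl_2$
we quote three standard facts: the flatness of the trigonometric KZ
connection, Jimbo's action of the Hecke algebra on tensor space, and the
coproduct of the quantum Weyl group element. For $\gl_2$, whose lattice
operators are defined in terms of loop generators, we also quote Beck's
description of these generators and their eigenvalues on a highest weight
vector.

\subsection{}

Several ingredients have earlier sources. The duality between the Casimir
and KZ connections is due to Toledano Laredo \cite{TL1} and
Tarasov--Varchenko \cite{TV1}. A relation with Cherednik's affine KZ
connection, on zero weight spaces, is given in \cite[\S 7]{TL2}. Computing
Hecke algebra monodromy from asymptotic solutions goes back to
Heckman--Opdam \cite{HO} and Cherednik \cite{Ch}. The outcome of step (1)
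is the case of the vector representation in \cite{EG}, and is a spin
representation of the kind studied in \cite{GS}. Steps (2) and (3) are
modelled on the Schur--Weyl functors of Drinfeld \cite{Dr}, Jimbo \cite{Ji}
and Chari--Pressley \cite{CP2}, and step (3) reproves a form of
\cite[Thm. 6.5]{TL1}. The use of a twisted flip to implement the diagram
automorphism, and the identification of a lattice operator through a
highest weight vector, are adapted from \cite[\S 11]{GTL}. Our contribution
is the reduction in step (2), and the resulting proof of the theorem.

Related monodromy computations for quiver varieties have been made with
hypergeometric integrals \cite{TV2} and with quantum difference equations
\cite{Zh}. Formulae for the lattice operators in all types are given in
\cite{GTL2}. These works are not used below.

\subsection{Outline of the paper}

Sections \ref{se:casimir} and \ref{se:braid} fix conventions for the
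connection and its monodromy. Steps (1), (2) and (3) are carried out in
Sections \ref{se:KZ}, \ref{se:diagonal} and \ref{se:qW} respectively.
Section \ref{se:lattice}, which is only needed for $\gl_2$, evaluates the
lattice operators. The theorem is deduced in Section \ref{se:monodromy}.

\section{The trigonometric Casimir connection}\label{se:casimir}

\subsection{Notation}

Both sides of Theorem \ref{ss:main} are additive in each $V_a$, so we
assume that $V_a=S^{\lambda_a}\C^2$. Set $N=\sum_a\lambda_a$. The case
$N=0$ is trivial, and we exclude it.

We realise $V$ as the space of polynomials in $x_1,y_1,\ldots,x_k,y_k$
which are homogeneous of degree $\lambda_a$ in $x_a,y_a$ for each $a$. It
has a basis $x^\mu y^\nu$, where $\mu,\nu\in\N^k$ and $\mu+\nu=\lambda$.
The $a$th copy of $\gl_2$ acts by
\[e^{(a)}=E_{12}^{(a)}=x_a\partial_{y_a}\qquad
f^{(a)}=E_{21}^{(a)}=y_a\partial_{x_a}\qquad
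E_{11}^{(a)}=x_a\partial_{x_a}\qquad E_{22}^{(a)}=y_a\partial_{y_a}\]
Set $e=\sum_a e^{(a)}$, $f=\sum_a f^{(a)}$, $\kappa=ef+fe$, and
\[D_i=\sum_a E_{ii}^{(a)}\qquad Z_i=\sum_a z_aE_{ii}^{(a)}\qquad
\Lambda=\sum_{a<b}\bigl(e^{(a)}f^{(b)}-f^{(a)}e^{(b)}\bigr)\]
Let $\tau$ be the involution of $V$ which exchanges $x_a$ and $y_a$ for all
$a$. Throughout, $m$ and $n$ are nonnegative integers with $m+n=N$, and
$V[m]$ is the subspace where $D_1=m$ and $D_2=n$.

\subsection{The connection for $\gl_2$ \cite{TL2}}\label{ss:gl}

In logarithmic coordinates $\ve_1,\ve_2$ on the torus of $GL_2$, the
connection is
\[\nabla_C=d-\fp\kappa\,\frac{d(\ve_1-\ve_2)}{e^{\ve_1-\ve_2}-1}
-\A_1d\ve_1-\A_2d\ve_2\]
where $\A_i=2t_{ii}^{(2)}-\fp D_i^2-\fp D_i-\delta_{i2}\fp\kappa$. As in
\cite[\S 12]{GTL}, the evaluation points are
$r_a=\fp(z_a+(\lambda_a+1)/2)$, and the generator $t_{ii}^{(2)}$ of
$Y_\fp\gl_2$ acts on $V$ by
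\[\sum_a r_aE_{ii}^{(a)}+\fp\sum_{a<b}\sum_jE_{ij}^{(a)}E_{ji}^{(b)}\]
Since $2E_{11}^{(a)}E_{22}^{(a)}=\kappa^{(a)}-\lambda_a$, this gives
\[\A_1=\fp\Bigl(2Z_1+\Lambda+\frac{\kappa-N}{2}\Bigr)\aand
\A_2=\fp\Bigl(2Z_2-\Lambda-\frac{\kappa+N}{2}\Bigr)\]
In terms of $\alpha=\ve_2-\ve_1$, we therefore have
$\nabla_C=d-\fp\,\omega_C$, where
\begin{equation}\label{eq:casimir}
\omega_C=\Bigl(\frac{\kappa}{2}\coth\frac{\alpha}{2}-\Lambda\Bigr)d\alpha
+\sum_{i=1,2}\Bigl(2Z_i-\frac{N}{2}\Bigr)d\ve_i
\end{equation}

\subsection{The connection for $\Lsl_2$ \cite{TL2}}\label{ss:sl}

This is $d-\bigl(\fp\kappa/(e^\alpha-1)-t_1\bigr)d\alpha$, where
$t_1\in Y_\fp\Lsl_2$ acts on $V$ by
\[\fp\Bigl(Z_1-Z_2-\frac12\sum_a\kappa^{(a)}-2\sum_{a<b}f^{(a)}e^{(b)}\Bigr)
=\fp\Bigl(Z_1-Z_2+\Lambda-\frac{\kappa}{2}\Bigr)\]
By \eqref{eq:casimir}, it is the restriction of $\nabla_C$ to the line
$(\ve_1,\ve_2)=(-\alpha/2,\alpha/2)$.

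\section{Affine braid groups}\label{se:braid}

\subsection{Monodromy operators}\label{ss:operators}

The group $\widehat{\Sym}_N=\Sym_N\ltimes(2\pi\imath\Z)^N$ acts on $\C^N$.
We call the hyperplanes $u_i-u_j\in2\pi\imath\Z$ \emph{mirrors}. If $M$ is
an $\Sym_N$--module, $\widehat{\Sym}_N$ acts on $M$--valued functions by
$(g\cdot\Psi)(u)=\bar g\,\Psi(g^{-1}u)$, where $\bar g$ is the image of $g$
in $\Sym_N$.

Let $d-\fp\omega$ be an invariant flat connection with poles on the
mirrors. By a \emph{solution} we mean a power series $\Psi$ in $\fp$, with
holomorphic coefficients, such that $d\Psi=\fp\omega\Psi$ off the mirrors.
The lowest order term of a solution is locally constant. A solution on a
connected open set is therefore determined by its value at one point, even
if that point lies on a mirror.

The convex sets
\begin{gather*}
\bA=\{\im u_1<\cdots<\im u_N<\im u_1+2\pi\}\\
\bC=\{\re u_1>\cdots>\re u_N\}
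\end{gather*}
meet no mirror. We let the following operators act on solutions on $\bA$.
\begin{itemize}
\item The element $\rho\in\widehat{\Sym}_N$ given by
$\rho(u)=(u_N-2\pi\imath,u_1,\ldots,u_{N-1})$ preserves $\bA$, and acts by
$\Psi\mapsto\rho\cdot\Psi$.
\item For $w\in\Sym_N$, define $T_w\Psi$ by continuing $\Psi$ from
$\bA\cap\bC$ to $\bC$, applying $w$, and continuing the result from
$\bA\cap w\bC$ to $\bA$.
\end{itemize}
For $s_i=(i\ \,i+1)$, the operator $T_i=T_{s_i}$ is the monodromy of the
anticlockwise half--turn of $u_i$ and $u_{i+1}$. It can be computed by
crossing the wall $\im u_i=\im u_{i+1}$ of $\bA$ at any point where
$\re u_i>\re u_{i+1}$, and then applying $s_i$. If $\ell(s_iw)>\ell(w)$,
this inequality holds on $w\bC$, so $T_iT_w=T_{s_iw}$. In particular, the
$T_i$ satisfy the braid relations.

\subsection{The group $B_{GL_2}$}

Apply \ref{ss:operators} to the connection $\nabla_C$ on $\C^2$, with
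$(1\,2)$ acting on $V$ by $\tau$. Denote the space of solutions on the
corresponding domain $0<\im\alpha<2\pi$ by $\Sol=\bigoplus_m\Sol[m]$, and
the operators $T_1,\rho$ on it by $T_C,\rho_C$. Both map $\Sol[m]$ to
$\Sol[n]$.

The group $B_{GL_2}$ is based at $(e^{\ve_1},e^{\ve_2})=(1,2)$. It is
generated by the half--twist $\sfb$, which acts by $T_C$, and by the loop
$\X_1$, which acts by continuation from $\ve$ to
$(\ve_1+2\pi\imath,\ve_2)$ within the half--space $\re\ve_1<\re\ve_2$. On
this half--space,
\[(T_C\psi)(\ve)=\tau\psi(\ve_2,\ve_1)\aand
(\rho_C\psi)(\ve)=\tau\psi(\ve_2,\ve_1+2\pi\imath)\]
where $\psi$ has been continued to $\re\ve_1>\re\ve_2$. Hence $\X_1\sfb$
acts by $\rho_C$. The generators $\sfb$, $\LL_1=\X_1\sfb^2$ and
$\LL_2=\sfb^{-1}\X_1\sfb$ used in \cite{GTL} thus act by
\begin{equation}\label{eq:BGL}
\sfb\mapsto T_C\qquad\qquad\LL_1\mapsto\rho_CT_C\qquad\qquad
\LL_2\mapsto T_C^{-1}\rho_C
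\end{equation}

\subsection{The group $B_{SL_2}$}

By \ref{ss:sl}, $\Sol$ is also the space of solutions of the $\Lsl_2$
connection on the strip $0<\im\alpha<2\pi$. The group $B_{SL_2}$ is freely
generated by the anticlockwise half--turns $S_1$ about $\alpha=0$ and $S_0$
about $\alpha=2\pi\imath$. The corresponding reflections act on $V$ by
\[\exp(e)\exp(-f)\exp(e)=\tau(-1)^{D_1}\aand
\exp(f)\exp(-e)\exp(f)=\tau(-1)^{D_2}\]
respectively. Since $\rho$ maps $\alpha$ to $2\pi\imath-\alpha$, it
exchanges the two half--turns. The monodromy is therefore
\begin{equation}\label{eq:BSL}
S_1\mapsto T_C(-1)^{D_1}\qquad\qquad
S_0\mapsto\rho_CT_C\rho_C^{-1}(-1)^{D_2}
\end{equation}

\section{Monodromy of the trigonometric KZ equations}\label{se:KZ}

\subsection{}\label{ss:KZ}

By a \emph{word} we mean a sequence $\ba=(a_1,\ldots,a_N)$ in which each
$a\in\{1,\ldots,k\}$ occurs $\lambda_a$ times. Let
$M\subset(\C^k)^{\otimes N}$ be the span of the corresponding tensors
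$v_\ba=v_{a_1}\otimes\cdots\otimes v_{a_N}$. Let $P_{ij}$ be the flip of
the factors $i$ and $j$, and set
\[\Sigma_{ij}v_\ba=\sgn(a_i-a_j)P_{ij}v_\ba\aand z^{(i)}v_\ba=z_{a_i}v_\ba\]
Consider the connection $d-\fp\omega$ on $\C^N$ given by
\[\omega=\sum_{i<j}\Bigl((P_{ij}-1)\coth\frac{u_i-u_j}{2}+\Sigma_{ij}\Bigr)
d(u_i-u_j)+2\sum_iz^{(i)}du_i\]
Up to a closed scalar form, this is the trigonometric KZ connection of
$\gl_k$, since $P\coth(u/2)+\Sigma$ is twice the standard trigonometric
$r$--matrix. The classical Yang--Baxter equation gives
$\omega\wedge\omega=0$ (see \cite{Ch,EG}), and clearly $d\omega=0$. Each
term of the first sum is symmetric in $i$ and $j$, so $\omega$ is
$\widehat{\Sym}_N$--invariant.

We have subtracted $1$ from $P_{ij}$ for the following reason. If a
holomorphic function $\phi$ is invariant under the reflection in a mirror
$u_i-u_j=2\pi\imath l$, then $(P_{ij}-1)\phi$ vanishes on that mirror.
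Consequently,
\begin{equation}\label{eq:cancel}
\parbox{0.8\textwidth}{$\omega\phi$ is holomorphic on $U$ whenever $\phi$
is holomorphic on $U$ and invariant under the reflections in all mirrors
which meet $U$.}
\end{equation}

\subsection{Symmetric solutions}\label{ss:symmetric}

\begin{lem}
Let $U\subset\C^N$ be open and convex. Let $\Gamma\subset\Sym_N$ be a
subgroup which preserves $U$, fixes a point $p\in U$, and contains the
reflections in all mirrors which meet $U$. Then any $\Gamma$--invariant
$v\in M[[\fp]]$ is the value at $p$ of a unique solution on $U$. This
solution is $\Gamma$--invariant.
\end{lem}
\begin{pf}
Write $v=\sum_r\fp^rv_r$. We seek $\Psi=\sum_r\fp^r\Psi_r$ with
$\Psi_0=v_0$, $d\Psi_{r+1}=\omega\Psi_r$ and $\Psi_{r+1}(p)=v_{r+1}$.
Suppose that $\Psi_r$ has been constructed and is $\Gamma$--invariant. Then
$\omega\Psi_r$ is $\Gamma$--invariant, holomorphic by \eqref{eq:cancel},
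and closed since $d(\omega\Psi_r)=-\omega\wedge\omega\,\Psi_{r-1}=0$. Its
primitive with value $v_{r+1}$ at $p$ is unique, and hence
$\Gamma$--invariant.
\end{pf}

\subsection{The Hecke relation}\label{ss:hecke}

\begin{lem}
The operators $T_i$ satisfy $(T_i-1)(T_i+q^{-2})=0$.
\end{lem}
\begin{pf}
Let $U$ be a small ball centred at a generic point $p$ of
$\overline{\bA}\cap\{u_i=u_{i+1}\}$, and write $P=P_{i,i+1}$. If $v\in M$
and $Pv=v$, Lemma \ref{ss:symmetric} gives an $s_i$--invariant solution on
$U$ with value $v$ at $p$. It is fixed by $T_i$.

If $Pv=-v$, put $\Psi=(u_{i+1}-u_i)^{-4\fp}\phi$. The equation for $\phi$
has residue $2\fp(P+1)$ along the mirror. The same recursion therefore
gives a holomorphic $\phi$ with $s_i\cdot\phi=-\phi$ and $\phi(p)=v$. Then
$T_i\Psi=-e^{-4\pi\imath\fp}\Psi=-q^{-2}\Psi$. The solutions of these two
kinds span $M$ modulo $\fp$, so they span all solutions.
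\end{pf}

\subsection{Asymptotic solutions}\label{ss:asymptotic}

For a word $\ba$, set
\begin{gather*}
\bC_\ba=\{\re u_i>\re u_j\text{ whenever }a_i<a_j\}\\
\chi_\ba(u)=\sum_ic_{a_i}u_i\qquad\text{where}\qquad
c_a=2z_a+\sum_{b<a}\lambda_b-\sum_{b>a}\lambda_b
\end{gather*}
Regard $\ba$ as a vector in $\mathbb{R}^N$. The convex set $\bC_\ba$ is
stable under $u\mapsto u-t\ba$ for $t\geq0$. Say that a function or form
$\eta$ on $\bC_\ba$ \emph{decays} if $\eta(u-t\ba)=O(e^{-t})$ as
$t\to+\infty$, locally uniformly in $u$. For power series in $\fp$, this is
required of each coefficient.

\begin{prop}
There is a unique solution $\psi_\ba=e^{\fp\chi_\ba}\phi_\ba$ on $\bC_\ba$
such that $\phi_\ba-v_\ba$ decays. The function $\phi_\ba$ is
$2\pi\imath$--periodic in each variable and equal to $v_\ba$ modulo $\fp$.
Moreover, $w\cdot\psi_\ba=\psi_{w\ba}$ for any $w\in\Sym_N$.
\end{prop}
\begin{pf}
Let $\Gamma\subset\widehat{\Sym}_N$ be generated by the translations and by
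the stabiliser of $\ba$ in $\Sym_N$. It preserves $\bC_\ba$ and the flat
form $\omega'=\omega-d\chi_\ba$, and contains the reflections in all
mirrors which meet $\bC_\ba$. We must solve $d\phi_{r+1}=\omega'\phi_r$
with $\phi_0=v_\ba$. Since $\Sigma_{ij}v_\ba=-P_{ij}v_\ba$ when $a_i<a_j$,
\[\omega'v_\ba=\sum_{i,j:\,a_i<a_j}
\Bigl(\coth\frac{u_i-u_j}{2}-1\Bigr)(P_{ij}-1)v_\ba\,d(u_i-u_j)\]
and this form decays.

Suppose that $\phi_r$ is holomorphic and $\Gamma$--invariant, and that
$\eta=\omega'\phi_r$ decays. As in \ref{ss:symmetric}, $\eta$ is
holomorphic, closed and $\Gamma$--invariant. Therefore
\[\phi_{r+1}(u)=\int_0^\infty\eta_{u-t\ba}(\ba)\,dt\]
is a decaying, $\Gamma$--invariant primitive of $\eta$. The coefficients of
$\omega'$ are bounded on the rays $u-t\ba$, locally uniformly for $u$ off
the mirrors. Thus $\omega'\phi_{r+1}$ decays off the mirrors. Being
holomorphic by \eqref{eq:cancel}, it decays everywhere by the maximum
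principle. This completes the induction.

Uniqueness holds because a decaying constant is zero, and it implies the
last assertion.
\end{pf}

\subsection{}\label{ss:KZ monodromy}

Let $\M$ be the space of solutions on $\bA$. We regard $\psi_\ba$ as an
element of $\M$ by continuing it from the convex set $\bA\cap\bC_\ba$. Let
$\inv(\ba)$ be the number of pairs $i<j$ with $a_i>a_j$, and set
\[\Psi_\ba=q^{\inv(\ba)}\psi_\ba\aand\sT_w=q^{\ell(w)}T_w\]
By \ref{ss:operators} and Lemma \ref{ss:hecke}, $\M$ is a module over the
Hecke algebra $\bH$ of $\Sym_N$, whose generators $\sT_i$ satisfy
$(\sT_i-q)(\sT_i+q^{-1})=0$.

\begin{thm}
The solutions $\Psi_\ba$ form a basis of $\M$, and
\begin{enumerate}
\item $\sT_i\Psi_\ba=\Psi_{s_i\ba}$ if $a_i<a_{i+1}$, and
$\sT_i\Psi_\ba=q\Psi_\ba$ if $a_i=a_{i+1}$.
\item $\rho\Psi_\ba=\zeta_{a_N}^{-1}\Psi_{\bar\rho\ba}$, where
$\bar\rho\ba=(a_N,a_1,\ldots,a_{N-1})$.
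\end{enumerate}
\end{thm}
\begin{pf}
They form a basis since $\Psi_\ba=v_\ba$ modulo $\fp$.

(1) If $a_i\leq a_{i+1}$, the wall $\im u_i=\im u_{i+1}$ of $\bA$ can be
crossed inside $\bC_\ba$ at a point where $\re u_i>\re u_{i+1}$. Hence
$T_i\psi_\ba=s_i\cdot\psi_\ba=\psi_{s_i\ba}$.

(2) Adding $2\pi\imath$ to $u_N$ multiplies $\psi_\ba$ by $q^{c_{a_N}}$, so
$\rho\psi_\ba=q^{c_{a_N}}\psi_{\bar\rho\ba}$. It remains to note that
$\inv(\bar\rho\ba)-\inv(\ba)=c_{a_N}-2z_{a_N}$ and $q^{2z_a}=\zeta_a^{-1}$.
\end{pf}

\section{Restriction to a diagonal}\label{se:diagonal}

\subsection{}\label{ss:res}

Let $\Gamma_m=\Sym_m\times\Sym_n$, and define $\delta_m:\C^2\to\C^N$ and
$\pi_m:M\to V[m]$ by
\[\delta_m(\ve)=(\underbrace{\ve_1,\ldots,\ve_1}_{m},
\underbrace{\ve_2,\ldots,\ve_2}_{n})\aand
\pi_m(v_\ba)=x_{a_1}\cdots x_{a_m}y_{a_{m+1}}\cdots y_{a_N}\]
The map $\pi_m$ identifies $V[m]$ with the $\Gamma_m$--coinvariants of $M$,
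so it restricts to an isomorphism $M^{\Gamma_m}\to V[m]$. Set
\[g_m=g_n=\Bigl(\sin\frac{\alpha}{2\imath}\Bigr)^{\fp(N+2mn)}
e^{-\fp N(\ve_1+\ve_2)/2}\]
with the principal branch on $0<\im\alpha<2\pi$.

\begin{lem}
If $\Psi$ is a solution of the KZ equations near $\delta_m(\ve)$, and
$e^\alpha\neq1$ at $\ve$, then
$\res_m\Psi=g_m\,\pi_m\circ\Psi\circ\delta_m$ is a solution of $\nabla_C$
near $\ve$.
\end{lem}
\begin{pf}
If $i,j\leq m$ or $i,j>m$, the form $d(u_i-u_j)$ vanishes on the constant
vector fields parallel to the image of $\delta_m$. These pairs therefore do
not contribute to the equation satisfied by $\Psi\circ\delta_m$. Under
$\pi_m$, the sum of the matrix units $E_{ab}$ over the first $m$ factors
becomes $x_a\partial_{x_b}$, and their sum over the last $n$ factors
becomes $y_a\partial_{y_b}$. Thus $\sum_{i\leq m}z^{(i)}$ and
$\sum_{j>m}z^{(j)}$ become $Z_1$ and $Z_2$, while
\begin{align*}
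\sum_{i\leq m<j}P_{ij}&\quad\text{becomes}\quad
\sum_{a,b}x_ay_b\,\partial_{x_b}\partial_{y_a}=\frac{\kappa-N}{2}\\
\sum_{i\leq m<j}\Sigma_{ij}&\quad\text{becomes}\quad
\sum_{a<b}\bigl(x_ay_b\,\partial_{x_b}\partial_{y_a}
-x_by_a\,\partial_{x_a}\partial_{y_b}\bigr)=\Lambda
\end{align*}
Hence $\pi_m\circ\Psi\circ\delta_m$ is a solution of the connection
\[d-\fp\Bigl(\Bigl(\frac{\kappa-N}{2}-mn\Bigr)\coth\frac{\alpha}{2}
-\Lambda\Bigr)d\alpha-2\fp\,(Z_1d\ve_1+Z_2d\ve_2)\]
By \eqref{eq:casimir}, this is $\nabla_C+d\log g_m$.
\end{pf}

\subsection{Cabling}\label{ss:cabling}

The convex set
\[U_m=\{|\im(u_i-u_j)|<2\pi\text{ for all }i,j,\ \text{ and }\
\im u_i<\im u_j\text{ for }i\leq m<j\}\]
contains $\bA$, as well as the points $\delta_m(\ve)$ with
$0<\im\alpha<2\pi$. Lemma \ref{ss:symmetric} applies to $U_m$, $\Gamma_m$
and any such point. By Lemma \ref{ss:res}, each $\psi\in\Sol[m]$ is
therefore equal to $\res_m\Psi$ for a unique $\Gamma_m$--invariant solution
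$\Psi$ on $U_m$. We write $\Psi=\ext\psi$, and regard it as an element of
$\M$.

Let $w_m=\bar\rho^{\,n}\in\Sym_N$. This permutation moves the first $m$
places past the last $n$, and has length $mn$. Note that
$\pi_nw_m=\tau\pi_m$ and $w_m\Gamma_mw_m^{-1}=\Gamma_n$.

\begin{prop}
For any $\psi\in\Sol[m]$,
\[\ext(\rho_C\psi)=q^{-N/2}\rho^n\ext\psi\aand
\ext(T_C\psi)=q^{N/2}\,\sT_{w_m}\ext\psi\]
\end{prop}
\begin{pf}
Write $\Psi=\ext\psi$ and $w=w_m$. Since $\rho^nU_m=U_n$, the function
$\rho^n\cdot\Psi$ is a $\Gamma_n$--invariant solution on $U_n$. Moreover,
\[\rho^{-n}\delta_n(\ve)=\delta_m(\ve_2,\ve_1+2\pi\imath)\aand
g_m(\ve_2,\ve_1+2\pi\imath)=q^{-N/2}g_n(\ve)\]
Hence $\rho_C\psi=q^{-N/2}\res_n(\rho^n\cdot\Psi)$, which is the first
identity.

Define $U_m'$ like $U_m$, with $\im u_i<\im u_j$ replaced by
$\re u_i>\re u_j$. Lemma \ref{ss:symmetric}, applied at a point
$\delta_m(\ve)\in U_m\cap U_m'$, gives a $\Gamma_m$--invariant solution
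$\Psi'$ on $U_m'$ which agrees with $\Psi$ on $U_m\cap U_m'$. The convex
set $U_m'\cap\bC$ contains $\bA\cap\bC$ and $w^{-1}\bA\cap\bC$, so
\[T_w\Psi=w\cdot\Psi'\qquad\text{on }\bA\cap w\bC\]
On the other hand, $\res_m\Psi'$ is the continuation of $\psi$ along the
half--turn which defines $T_C$. This half--turn multiplies $g_m$ by
$q^{N/2+mn}$, and $w^{-1}\delta_n(\ve)=\delta_m(\ve_2,\ve_1)$. Hence
\[T_C\psi=q^{N/2+mn}\res_n(w\cdot\Psi')\]
The $\Gamma_n$--invariant solutions $\ext(T_C\psi)$ and
$q^{N/2+mn}\,w\cdot\Psi'$ thus have the same restriction. They therefore
agree on the convex set $U_n\cap wU_m'$, which contains $\bA\cap w\bC$.
This gives $\ext(T_C\psi)=q^{N/2+mn}T_w\Psi=q^{N/2}\sT_w\Psi$.
\end{pf}

\section{Quantum Weyl groups and Schur--Weyl duality}\label{se:qW}

\subsection{Evaluation modules}

Set $[r]=(q^r-q^{-r})/(q-q^{-1})$. The $U_\hbar\Lsl_2$--module $\V_a$ has a
basis $x^iy^j$, $i+j=\lambda_a$, with
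\[E\,x^iy^j=[j]\,x^{i+1}y^{j-1}\qquad F\,x^iy^j=[i]\,x^{i-1}y^{j+1}\qquad
H\,x^iy^j=(i-j)\,x^iy^j\]
This identifies $\V$ with $V[[\hbar]]$. In the conventions of
\cite[\S 8]{GTL}, the Kac--Moody generators of $U_\hbar(L\Lsl_2)$ act on
$\V_a(\zeta_a)$ by
\[(\E_1,\F_1,\HH_1)\mapsto(E,F,H)\qquad
(\E_0,\F_0,\HH_0)\mapsto\bigl(q\zeta_aF,\,(q\zeta_a)^{-1}E,\,-H\bigr)\]
The $\HH_i$ are primitive and, with $\K_i=q^{\HH_i}$,
\[\Delta(\E_i)=\E_i\otimes\K_i+1\otimes\E_i\aand
\Delta(\F_i)=\F_i\otimes1+\K_i^{-1}\otimes\F_i\]

\subsection{The quantum Weyl group \cite{Lu,Sa}}

The generator $S_i$ of $B_{SL_2}$ acts on $\V$ by
\[\qS_i=\exp_{q^{-1}}(q^{-1}\E_i\K_i^{-1})\exp_{q^{-1}}(-\F_i)
\exp_{q^{-1}}(q\E_i\K_i)\,q^{\HH_i(\HH_i+1)/2}\]
where $\exp_q(X)=\sum_rq^{r(r-1)/2}X^r/[r]!$. Define two further operators
on $\V$ by
\[\qS=\qS_1(-1)^{D_1}\aand
\varpi\,x^\mu y^\nu=\prod_a(q\zeta_a)^{-\nu_a}\,x^\nu y^\mu\]
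The operator $\varpi$ is a tensor product of operators on the factors
$\V_a(\zeta_a)$. On each factor it conjugates $(\E_1,\F_1,\HH_1)$ to
$(\E_0,\F_0,\HH_0)$. It does so on $\V$ as well, because the coproduct has
the same form for $i=0$ and $i=1$. Thus
\begin{equation}\label{eq:S0}
\qS_0=\varpi\,\qS_1\varpi^{-1}
\end{equation}
Note also that $\varpi^2$ is the scalar $\prod_a(q\zeta_a)^{-\lambda_a}$.

\subsection{Tensor space}

Let $\IV$ be the vector representation of $U_\hbar\Lsl_2$, with basis
$x,y$. On it, $\qS_1x=-qy$ and $\qS_1y=x$. On a tensor product of
finite--dimensional $U_\hbar\Lsl_2$--modules, one has
\[\qS_1\otimes\qS_1=\Delta(\qS_1)\Bigl(1+\sum_{r\geq1}\gamma_r\,E^r\otimes F^r\Bigr)\]
for certain scalars $\gamma_r$ (\cite[Prop. 5.3.4]{Lu}, where the opposite
coproduct is used). Thus $\qS_1(v\otimes v')=\qS_1v\otimes\qS_1v'$ if
$Ev=0$ or $Fv'=0$. Applying this repeatedly gives
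\begin{equation}\label{eq:S on tensor}
\qS_1(x^{\otimes m}\otimes y^{\otimes n})=(-q)^m\,y^{\otimes m}\otimes x^{\otimes n}
\end{equation}

By \cite{Ji}, $\bH$ acts on $\IV^{\otimes N}$ on the right, commuting with
$U_\hbar\Lsl_2$. The generator $\sT_i$ acts on the factors $i,i+1$. It
multiplies $x\otimes x$ and $y\otimes y$ by $q$, and maps
\[x\otimes y\mapsto y\otimes x\aand
y\otimes x\mapsto x\otimes y+(q-q^{-1})\,y\otimes x\]

The module $\V_a$ is the component of degree $\lambda_a$ of the quantum
plane $yx=qxy$. Multiplying the first $\lambda_1$ factors, then the next
$\lambda_2$, and so on, defines a $U_\hbar\Lsl_2$--linear map
$\pr:\IV^{\otimes N}\to\V$. Let $\ba^0$ be the nondecreasing word. Then
$\pr(t\,\sT_i)=q\pr(t)$ whenever $s_i\ba^0=\ba^0$.

\subsection{}\label{ss:schur weyl}

Let $I\subset\bH$ be the left ideal generated by the elements $\sT_i-q$
with $s_i\ba^0=\ba^0$. By Theorem \ref{ss:KZ monodromy}, the map
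$h\mapsto h\Psi_{\ba^0}$ induces a surjection $\bH/I\to\M$. The module
$\bH/I$ is spanned by the $\sT_w$ with $w$ a minimal coset representative,
and their number is the rank of $\M$. The surjection is therefore an
isomorphism. It follows that there is a well--defined pairing
\[\langle\ ,\ \rangle:\IV^{\otimes N}\otimes_\bH\M\to\V\qquad\qquad
\langle t,h\Psi_{\ba^0}\rangle=\pr(th)\]
which is $U_\hbar\Lsl_2$--linear in $t$. Define $\Pi_m:\M\to\V$ by
$\Pi_m\Psi=\langle x^{\otimes m}\otimes y^{\otimes n},\Psi\rangle$.

\begin{prop}\hfill
\begin{enumerate}
\item Write a word as $\ba=\ba'\ba''$, with $\ba'$ of length $m$. If the
letter $a$ occurs $\mu_a$ times in $\ba'$ and $\nu_a$ times in $\ba''$,
then $\Pi_m\Psi_\ba=q^{\inv(\ba')+\inv(\ba'')}\,x^\mu y^\nu$.
\item $\Pi_n\,\rho^n=q^n\,\varpi\,\Pi_m$.
\item $\Pi_n\,\sT_{w_m}=q^{-m}\,\qS\,\Pi_m$.
\end{enumerate}
\end{prop}
\begin{pf}
(1) We have $\Pi_m\sT_i=q\Pi_m$ for $i\neq m$. By Theorem
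\ref{ss:KZ monodromy} (1), we may therefore assume that $\ba'$ and $\ba''$
are nondecreasing. Label the letters of $\ba'$ by $x$ and those of $\ba''$
by $y$, and sort $\ba$ by exchanging adjacent letters $b>a$, which carry
their labels with them. In each such exchange $b$ is labelled $x$ and $a$
is labelled $y$. Moving $\sT_i$ across the pairing shows that
\[\langle\cdots x\otimes y\cdots,\Psi_{\cdots ba\cdots}\rangle
=\langle\cdots x\otimes y\cdots,\sT_i\Psi_{\cdots ab\cdots}\rangle
=\langle\cdots y\otimes x\cdots,\Psi_{\cdots ab\cdots}\rangle\]
The process ends with
\[\langle x^{\otimes\mu_1}\otimes y^{\otimes\nu_1}\otimes\cdots\otimes
x^{\otimes\mu_k}\otimes y^{\otimes\nu_k},\Psi_{\ba^0}\rangle=x^\mu y^\nu\]

(2) By Theorem \ref{ss:KZ monodromy} (2),
$\rho^n\Psi_{\ba'\ba''}=\prod_a\zeta_a^{-\nu_a}\,\Psi_{\ba''\ba'}$. Now
apply (1).

(3) We have $(x^{\otimes n}\otimes y^{\otimes m})\sT_{w_m}
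=y^{\otimes m}\otimes x^{\otimes n}$, since each of the $mn$ factors of
$\sT_{w_m}$ changes an $x\otimes y$ into $y\otimes x$. By
\eqref{eq:S on tensor},
\[\Pi_n\sT_{w_m}\Psi=\langle y^{\otimes m}\otimes x^{\otimes n},\Psi\rangle
=(-q)^{-m}\,\qS_1\Pi_m\Psi=q^{-m}\,\qS\,\Pi_m\Psi\]
\end{pf}

\section{The lattice operators of $U_\hbar(L\gl_2)$}\label{se:lattice}

\subsection{Loop generators}

Set $X_1=\varpi\,\qS$ and $X_2=\qS^{-1}\varpi=\varpi^2X_1^{-1}$. Both are
equal to $1$ modulo $\hbar$. Let $\Omega=x^\lambda$ be the highest weight
vector of $\V$, and write $\zeta^\lambda=\prod_a\zeta_a^{\lambda_a}$. By
\eqref{eq:S on tensor}, $\qS\,\Omega=q^Ny^\lambda$, so
\begin{equation}\label{eq:X on Omega}
X_1\Omega=\zeta^{-\lambda}\,\Omega\aand X_2\Omega=q^{-N}\,\Omega
\end{equation}

Beck \cite[\S 4]{Be} constructs the loop generators $F_l$ from $F_0=\F_1$
by iterating Lusztig's automorphism $\Ad\qS_1$ followed by the diagram
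automorphism, with a sign at each step. On $\V$, this reads
\begin{equation}\label{eq:beck}
F_{l+1}=-\Ad(\varpi\,\qS_1)F_l=X_1F_lX_1^{-1}
\end{equation}
For $r\geq1$, the Cartan loop generators satisfy
\[[H_r,F_l]=-\frac{[2r]}{r}F_{l+r}\aand
H_r\Omega=q^{-r}\sum_a\frac{[r\lambda_a]}{r}\,\zeta_a^r\,\Omega\]
The first is a defining relation, and the second is \cite[\S 4.2--4.4]{CP1}.

The algebra $U_\hbar(L\gl_2)$ has commuting generators $D_{1,r},D_{2,r}$,
with $D_{i,0}=D_i$ and $D_{1,r}-D_{2,r}=H_r$. For $r\geq1$, the element
$q^rD_{1,r}+q^{-r}D_{2,r}$ is central and, by the definition of the
evaluation homomorphism on the quantum determinant \cite[\S 8]{GTL}, acts
on $\V$ as $\sum_a[r\lambda_a]\zeta_a^r/r$. Put $d_{i,0}=D_i$ and
$d_{i,r}=rD_{i,r}/[r]$. Solving for $D_{1,r}$ and $D_{2,r}$ gives, for all
$r\geq0$,
\begin{equation}\label{eq:d}
\begin{aligned}
{}[d_{1,r},F_l]&=-q^{-r}F_{l+r}&\qquad\qquad
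d_{1,r}\Omega&=\textstyle\sum_\xi\xi^r\,\Omega\\
[d_{2,r},F_l]&=q^rF_{l+r}&d_{2,r}\Omega&=0
\end{aligned}
\end{equation}
Here $\xi$ runs over the $N$ elements $q^{2j-\lambda_a}\zeta_a$, with
$1\leq a\leq k$ and $0\leq j<\lambda_a$. Their product is
$q^{-N}\zeta^\lambda$.

\subsection{}\label{ss:lattice}

In the quantum Weyl group action of $B_{GL_2}$ defined in
\cite[\S 9]{GTL}, the generators $\sfb,\LL_1,\LL_2$ act by
$\qS,\qL_1,\qL_2$, where
\[\qL_i=q^{-D_1}\exp\Bigl(\sum_{r\geq1}\frac{\wt{D}_{i,r}}{r}\Bigr)\aand
\wt{D}_{i,r}=\sum_{j=0}^r(-1)^j\binom{r}{j}d_{i,j}\]

\begin{prop}
These series converge $\hbar$--adically on $\V$, and $\qL_i=X_i$.
\end{prop}
\begin{pf}
We may treat the $z_a$ as indeterminates, work over the domain
$R=\C[z_1,\ldots,z_k][[\hbar]]$, and specialise at the end.

We first claim that the vectors $F_{l_1}\cdots F_{l_p}\Omega$ span $\V$
over the fraction field of $R$. By \eqref{eq:beck}, the entries of $F_l$
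are Laurent polynomials in the $\zeta_a$ whose coefficients are rational
functions of $q$, regular at $q=1$. At $q=1$ we have
$F_l=\sum_a\zeta_a^lf^{(a)}$. By the Vandermonde determinant, the span of
these operators over $\C(\zeta_1,\ldots,\zeta_k)$ contains each $f^{(a)}$.
So $\dim V$ of the above vectors have a determinant $\Delta$ which is a
nonzero function of $q,\zeta_1,\ldots,\zeta_k$. These elements of $R$ are
algebraically independent, so $\Delta\neq0$ in $R$, as claimed.

Let $\sL=\Ad X_1$. By \eqref{eq:beck} and \eqref{eq:d},
\begin{align*}
[\wt{D}_{1,r},F_l]&=-(1-q^{-1}\sL)^rF_l&
\wt{D}_{1,r}\Omega&=\textstyle\sum_\xi(1-\xi)^r\,\Omega\\
[\wt{D}_{2,r},F_l]&=(1-q\sL)^rF_l&\wt{D}_{2,r}\Omega&=0
\end{align*}
All four expressions are divisible by $\hbar^r$, and therefore so is
$\wt{D}_{i,r}F_{l_1}\cdots F_{l_p}\Omega$. By Cramer's rule, $\wt{D}_{i,r}$
is divisible by $\hbar^{r-c}$, where $c$ is the $\hbar$--adic order of
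$\Delta$. Thus $Y_i=\sum_{r\geq1}\wt{D}_{i,r}/r$ converges, and
\begin{align*}
[Y_1,F_l]&=\log(q^{-1}\sL)F_l&Y_1\Omega&=\log(q^N\zeta^{-\lambda})\,\Omega\\
[Y_2,F_l]&=\log(q^{-1}\sL^{-1})F_l&Y_2\Omega&=0
\end{align*}
The operators $\log(q^{D_1}X_i)$ satisfy the same four equations, by
\eqref{eq:X on Omega} and the identities
$\ad\log=\log\Ad$ and $[D_1,F_l]=-F_l$, where $\operatorname{ad}$ denotes
the commutator. The claim now gives $Y_i=\log(q^{D_1}X_i)$, that is
$\qL_i=X_i$.
\end{pf}

\section{Monodromy theorems}\label{se:monodromy}

Define $\Theta:\Sol\to\V$ by
\[\Theta\psi=q^{-m/2}\,\Pi_m\ext\psi\qquad\text{for }\psi\in\Sol[m]\]
The following is a precise form of Theorem \ref{ss:main}.

\begin{thm}
The map $\Theta$ is a weight--preserving isomorphism of
$\C[[\hbar]]$--modules.
\begin{enumerate}
\item It carries the monodromy of $S_0,S_1\in B_{SL_2}$ to $\qS_0,\qS_1$.
\item It carries the monodromy of $\sfb,\LL_1,\LL_2\in B_{GL_2}$ to
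$\qS,\qL_1,\qL_2$.
\end{enumerate}
\end{thm}
\begin{pf}
Modulo $\hbar$, solutions are constant, $\ext$ is the inverse of
$\pi_m:M^{\Gamma_m}\to V[m]$, and $\Pi_m=\pi_m$ by Proposition
\ref{ss:schur weyl} (1). Thus $\Theta$ reduces to the identity of $V$, and
is an isomorphism. It preserves weights by construction.

For $\psi\in\Sol[m]$, Propositions \ref{ss:cabling} and
\ref{ss:schur weyl} give
\begin{align*}
\Theta\,T_C\psi&=q^{-n/2}q^{N/2}\,\Pi_n\sT_{w_m}\ext\psi
=q^{-m/2}\,\qS\,\Pi_m\ext\psi=\qS\,\Theta\psi\\
\Theta\,\rho_C\psi&=q^{-n/2}q^{-N/2}\,\Pi_n\rho^n\ext\psi
=q^{-m/2}\,\varpi\,\Pi_m\ext\psi=\varpi\,\Theta\psi
\end{align*}

(1) By \eqref{eq:BSL}, $\Theta$ carries the monodromy of $S_1$ to
$\qS(-1)^{D_1}=\qS_1$. It carries that of $S_0$ to
\[\varpi\,\qS_1(-1)^{D_1}\varpi^{-1}(-1)^{D_2}=\varpi\,\qS_1\varpi^{-1}=\qS_0\]
where we used $\varpi D_1\varpi^{-1}=D_2$ and \eqref{eq:S0}.

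(2) By \eqref{eq:BGL}, $\Theta$ carries the monodromy of
$\sfb,\LL_1,\LL_2$ to $\qS$, $\varpi\,\qS$ and $\qS^{-1}\varpi$. The last
two are $\qL_1$ and $\qL_2$ by Proposition \ref{ss:lattice}.
\end{pf}

\end{document}
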